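\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cu}{\mathrm{Cu}}

\title[A short proof of $\cZ$-stability for crossed products]
{A short proof of $\cZ$-stability for crossed products of simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella, Geffen, Naryshkin and Vaccaro proved that an outer action of an
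amenable group on a simple, nuclear, $\cZ$-stable $C^*$-algebra has a
$\cZ$-stable crossed product if it has the McDuff property with respect to
invariant traces. We give a proof in three short steps. It needs no
realization of rank functions, and outerness enters only through simplicity
of the crossed product. Their theorem on weak dynamical comparison follows
along the way. In an independent final section, we give a direct proof of
the recent result that the McDuff hypothesis is always satisfied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simple, separable, unital, nuclear $C^*$-algebras are classified by
$K$-theory and traces once they satisfy the UCT and absorb the Jiang--Su
algebra $\cZ$; see \cite{Win18}. An outer action of a countable amenable
group on such an algebra has a simple, separable, unital, nuclear crossed
product, and so one wants to know that $\cZ$-stability passes to the crossed
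product as well.

In the stably finite case, the first results restricted the size of the
trace simplex \cite{MS,Sat,Sza,GHV,Wou}. Gardella, Geffen, Naryshkin and
Vaccaro replaced these restrictions by the \emph{McDuff property with
respect to invariant traces} (Definition~\ref{df:mcduff}). The purpose of
this paper is to give a short proof of their main theorem
\cite[Theorem~B]{GGNV}.

\begin{thmintro}[Corollary~\ref{cor:main}]\label{thmA}
Suppose that $\alpha$ is an outer action of a countable, discrete, amenable
group $G$ on a simple, separable, unital, stably finite, nuclear,
$\cZ$-stable $C^*$-algebra $A$. If $(A,\alpha)$ has the McDuff property with
respect to invariant traces, then $A\rtimes_\alpha G$ is simple, separable,
unital, nuclear and $\cZ$-stable.
\end{thmintro}

As in \cite{GGNV}, we verify the criterion of Hirshberg and Orovitz
\cite{HO}. This means placing the remainder $1-\varphi(1)$ of an
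approximately central order zero map below a given positive element $b\neq0$
of the crossed product. The comparison passes through an element $a$ of $A$:
\[
1-\varphi(1)\precsim a\precsim b.
\]
We simplify both halves.

In \cite{GGNV}, the first half comes from weak dynamical comparison. Its
proof approximates rank functions by continuous affine functions and then
realizes these as ranks. That requires R{\o}rdam's stable rank theorem
\cite[Theorem~6.7]{Ror04} and Thiel's solution of the rank problem in stable
rank one \cite{Thi}. We keep the idea from \cite{GGNV} of translating small
pieces along a F{\o}lner set, but we divide the Cuntz class itself. In a
$\cZ$-stable algebra this amounts to tensoring with an element of $\cZ$.
Neither of the two theorems is then needed, nor is the approximation of rank
functions.

The second half is obtained in \cite{GGNV} by approximating $b$ by a finite
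Fourier sum and cutting it down with Kishimoto's lemma on outer
automorphisms. We observe that the order zero map already contains a
suitable $a$. If $\sum_i r_ibr_i^*=1$ and $\varphi$ is central, then
\[
vbv^*=\varphi(e_{11})^2\qquad\text{for}\qquad
v=\sum_i r_i\varphi(e_{1i}).
\]
Merging a sum into one term in this way is a familiar device with central
sequences. Here it removes all analysis of Fourier coefficients, and it
shows that outerness can be weakened to simplicity of the crossed product.

The whole proof of Theorem~\ref{thmA} consists of Lemma~\ref{lma:avg},
Proposition~\ref{prop:comp} and Theorem~\ref{thm:main}. It also gives the
non-nuclear version \cite[Theorem~4.5]{GGNV}. Apart from Kishimoto's
simplicity theorem, no result that it quotes involves a group action. A few
more lines recover the other main result of that paper,
\cite[Theorem~C]{GGNV}.

\begin{thmintro}[Theorem~\ref{thm:wdc}]\label{thmB}
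Weak dynamical comparison holds for all actions of countable, discrete,
amenable groups on simple, separable, unital, exact, $\cZ$-stable
$C^*$-algebras.
\end{thmintro}

Since \cite{GGNV}, dynamical comparison has been developed in
\cite{BPWZ,AP}, and Elliott, Li, Niu and Wang \cite{ELNW} have obtained
$\cZ$-stability of crossed products from a weak Rokhlin property. There is
also a second route to Theorem~\ref{thmA}. A preprint of OpenAI \cite{OAI},
extended by Gardella \cite{Gar}, shows that the actions in question are
equivariantly $\cZ$-stable even without the McDuff hypothesis, as
conjectured in \cite{Sza}. This route is considerably longer. It derives
equivariant property Gamma from a central limit theorem and estimates for
Gaussian quadratic forms. It then applies the local-to-global principle of
Szab\'o and Wouters \cite{SW} and absorption theorems of Ocneanu's type for
von Neumann algebras \cite{SWMcDuff}.

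As a complement, we show that the McDuff hypothesis can be removed without
these tools. The following statement is contained in
\cite[Theorem~B]{Gar}; our contribution is the proof.

\begin{thmintro}[Theorem~\ref{thm:auto}]\label{thmC}
Suppose that $\alpha$ is an action of a countable, discrete, amenable group
on a separable, unital, $\cZ$-stable $C^*$-algebra $A$ with
$T(A)\neq\emptyset$. Then every matrix algebra embeds unitally into
$(A^\cU\cap A')^\alpha$.
\end{thmintro}

Section~\ref{S.prel} lists the standard facts that we use.
Section~\ref{S.comp} contains the comparison argument and
Theorem~\ref{thmB}, and Section~\ref{S.main} completes the proof of
Theorem~\ref{thmA}. Theorem~\ref{thmC} is proved in Section~\ref{S.auto}, on
which nothing before it depends.

\section{Preliminaries}\label{S.prel}

Throughout, $G$ is a countable, discrete, amenable group, and $\alpha$ is an
action of $G$ on a separable, unital $C^*$-algebra $A$. Induced actions are
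also denoted by $\alpha$. We write $T(A)$ for the set of tracial states and
$T(A)^\alpha$ for the set of invariant ones.

\subsection{Comparison and divisibility}
For positive elements, $a\precsim b$ means that $r_nbr_n^*\to a$ for some
sequence $(r_n)_n$. The classes $[a]$ of elements $a\in(A\otimes\cK)_+$ form
the Cuntz semigroup $\Cu(A)$. If $\|a-b\|<\ep$, then $(a-\ep)_+\precsim b$.
If $a\precsim b$, then for each $\ep>0$ there is $\delta>0$ with
$(a-\ep)_+\precsim(b-\delta)_+$. See
\cite[Propositions~2.2 and~2.4]{Ror92}.

For $\tau\in T(A)$, set $d_\tau([a])=d_\tau(a)=\lim_n\tau(a^{1/n})$. This is
additive and order preserving in $[a]$, and it is affine and lower
semicontinuous in $\tau$. We will use two properties of a simple
$C^*$-algebra $A$.
\begin{itemize}
\item[(C)] \emph{Strict comparison by traces.} If $x,y\in\Cu(A)$ satisfy
$y\neq0$ and $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(A)$, then $x\leq y$.
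\item[(D)] \emph{Almost divisibility.} For all $x\in\Cu(A)$ and $n\geq1$,
there is $z\in\Cu(A)$ with $nz\leq x\leq(n+1)z$.
\end{itemize}
Both hold when $A$ is simple, exact and $\cZ$-stable. Property (C) is
\cite[Theorem~4.5 and Corollary~4.6]{Ror04}, which uses \cite{Haa}. Property
(D) comes from an elementary step in the proof of that theorem: by
\cite[Lemma~4.2]{Ror04}, there is $e_n\in\cZ_+$ with
$n[e_n]\leq[1]\leq(n+1)[e_n]$. Identify $A$ with $A\otimes\cZ$ by an
isomorphism that is approximately unitarily equivalent to
$a\mapsto a\otimes1$ \cite[Theorem~2.2]{TW}. Then every $x$ has the form
$[a\otimes1]$, and we take $z=[a\otimes e_n]$.

\begin{rem}\label{rem:ranks}
Theorems~3.10 and~4.5 of \cite{GGNV} are stated for simple algebras which
satisfy (C) and in which every lower semicontinuous affine function
$T(A)\to(0,\infty]$ has the form $\tau\mapsto d_\tau(z)$. These algebras
satisfy (D). Indeed, given $x\neq0$, choose $z$ with
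$d_\tau(z)=d_\tau(x)/(n+\frac12)$, and apply (C) to the cut-downs of $nz$
and of $x$, which have finite rank. Those two theorems are therefore covered
by Theorems~\ref{thm:wdc} and~\ref{thm:main} below.
\end{rem}

\subsection{Order zero maps and tracial $\cZ$-stability}
By an \emph{order zero map} we mean a completely positive contraction that
preserves orthogonality. By \cite{WZ}, an order zero map
$\varphi\colon M_k\to B$ satisfies
\begin{equation}\label{eq:oz}
\varphi(x)\varphi(y)=\varphi(1)\varphi(xy).
\end{equation}
For each positive contraction $f\in C_0((0,1])$, it also gives an order zero
map $f(\varphi)\colon M_k\to C^*(\varphi(M_k))$ with
$f(\varphi)(1)=f(\varphi(1))$. This functional calculus commutes with
homomorphisms, as one sees by approximating $f$ by polynomials. Order zero
maps defined on $M_k$ lift along surjective homomorphisms
\cite[Proposition~1.2.4]{Win09}.

An infinite-dimensional unital $C^*$-algebra $B$ is \emph{tracially
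$\cZ$-stable} if the following holds for all $d\geq1$ and all nonzero
$b\in B_+$. Given a finite set $S\subseteq B$ and $\ep>0$, there is an order
zero map $\rho\colon M_d\to B$ with $1-\rho(1)\precsim b$ and
$\|[\rho(x),s]\|<\ep$ for all $s\in S$ and all contractions $x\in M_d$.

\begin{thm}[{\cite[Theorem~4.1]{HO}}]\label{thm:HO}
For simple, separable, unital, nuclear $C^*$-algebras, tracial
$\cZ$-stability implies $\cZ$-stability.
\end{thm}

\subsection{Ultrapowers}
Fix a free ultrafilter $\cU$ on $\mathbb N$, and let $A_\cU$ be the norm
ultrapower of $A$. ``For most $n$'' means for all $n$ in some member of
$\cU$. Write $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$. A nonempty set
$T\subseteq T(A)$ determines the proper ideal
\[
J_T=\Big\{(a_n)_n\in A_\cU\colon
\lim_{n\to\cU}\sup_{\tau\in T}\|a_n\|_{2,\tau}=0\Big\}.
\]
The uniform tracial ultrapower is $A^\cU=A_\cU/J_{T(A)}$.

\begin{df}[{\cite[Definition~4.1]{GGNV}}]\label{df:mcduff}
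The system $(A,\alpha)$ has the \emph{McDuff property with respect to
invariant traces} if $T(A)^\alpha\neq\emptyset$ and every matrix algebra
embeds unitally into the image of $(A_\cU\cap A')^\alpha$ in
$A_\cU/J_{T(A)^\alpha}$.
\end{df}

\section{Dynamical comparison from almost divisibility}\label{S.comp}

The result of this section that is needed for Theorem~\ref{thmA} is
Proposition~\ref{prop:comp}. We begin with the usual Krylov--Bogolyubov
argument, which also appears in the proof of \cite[Theorem~3.10]{GGNV}.

\begin{lma}\label{lma:avg}
Let $h\colon T(A)\to(-\infty,\infty]$ be affine and lower semicontinuous,
with $h>0$ on $T(A)^\alpha$. Then, for arbitrarily large $n$, there are
$g_1,\dots,g_n\in G$ such that $\sum_{i=1}^nh(\tau\circ\alpha_{g_i})>0$ for
all $\tau\in T(A)$.
\end{lma}

\begin{proof}
It suffices to find one such list, since a list can be repeated. Let
$(F_j)_j$ be a right F{\o}lner sequence. If no $F_j$ works, there are
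$\tau_j\in T(A)$ such that $h\leq0$ at
$|F_j|^{-1}\sum_{g\in F_j}\tau_j\circ\alpha_g$. A cluster point of these
averages is an invariant trace at which $h\leq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:comp}
Suppose that $A$ is simple, has a trace, and satisfies \emph{(C)} and
\emph{(D)}. Let $x,y\in\Cu(A)$, let $c>0$, and let
$h\colon T(A)\to\mathbb R$ be continuous and affine. Assume that $h<c$ on
$T(A)^\alpha$, and that
\[
d_\tau(x)\leq h(\tau)\quad\text{and}\quad c<d_\tau(y)
\qquad\text{for all }\tau\in T(A).
\]
Then there are $z\in\Cu(A)$ and $g_1,\dots,g_n\in G$ with $x\leq nz$ and
$\sum_{i=1}^n\alpha_{g_i}(z)\leq y$. In particular, $x\leq y$ in
$\Cu(A\rtimes_\alpha G)$.
\end{prop}

\begin{proof}
Choose $c'<c$ with $h<c'$ on the compact set $T(A)^\alpha$. Apply
Lemma~\ref{lma:avg} to $c'-h$, with $n\geq2$ so large that $nc'<(n-1)c$. By
(D), there is $z$ with $(n-1)z\leq x\leq nz$. For all $\tau\in T(A)$,
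\[
d_\tau\Big(\sum_{i=1}^n\alpha_{g_i}(z)\Big)
\leq\frac1{n-1}\sum_{i=1}^nh(\tau\circ\alpha_{g_i})
<\frac{nc'}{n-1}<d_\tau(y).
\]
Now apply (C). The last assertion holds because $\alpha_g(z)=z$ in
$\Cu(A\rtimes_\alpha G)$.
\end{proof}

A reader interested only in Theorem~\ref{thmA} can now go to
Section~\ref{S.main}. For Theorem~\ref{thmB}, we recall the terminology of
\cite[Definitions~3.5 and~3.8]{GGNV}, which builds on \cite{BPWZ}.

\begin{df}
For $a,b\in(A\otimes\cK)_+$, write $a\precsim_0b$ if for each $\ep>0$ one
can find $\delta>0$ and finitely many $g_i\in G$ and
$x_i\in(A\otimes\cK)_+$ with
\[
(a-\ep)_+\precsim\bigoplus_i\alpha_{g_i}(x_i)
\quad\text{and}\quad\bigoplus_ix_i\precsim(b-\delta)_+.
\]
Let $\precsim_\alpha$ be the transitive closure of $\precsim_0$. The action
has \emph{weak dynamical comparison} if $a\precsim_\alpha b$ whenever
$b\neq0$ and
$\sup_{\tau\in T(A)^\alpha}d_\tau(a)<\inf_{\tau\in T(A)^\alpha}d_\tau(b)$.
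\end{df}

The relation $a\precsim_\alpha b$ implies $a\precsim b$ over the crossed
product. Allowing $\delta=0$ does not change $\precsim_0$: start with
$\ep/2$, and replace each $x_i$ by $(x_i-\eta)_+$ for a small $\eta>0$.

\begin{thm}\label{thm:wdc}
If $A$ is simple and satisfies \emph{(C)} and \emph{(D)}, then $\alpha$ has
weak dynamical comparison.
\end{thm}

\begin{proof}
Let $a$ and $b$ be as in the definition. If $T(A)=\emptyset$, then
$a\precsim b$ by (C). Otherwise, choose $0<c<c'$ with $d_\tau(a)<c$ and
$c'<d_\tau(b)$ for all $\tau\in T(A)^\alpha$.

Apply Lemma~\ref{lma:avg} to $\tau\mapsto d_\tau(b)-c'$, with $n$ so large
that $nc'>(n+1)c$. Choose $w\in(A\otimes\cK)_+$ with
$n[w]\leq[b]\leq(n+1)[w]$, and set $y=\bigoplus_{i=1}^n\alpha_{g_i}(w)$.
Then $y\precsim_0b$, and $d_\tau(y)\geq nc'/(n+1)>c$ for all $\tau\in T(A)$.

Given $\ep>0$, take a continuous function $f\colon[0,\infty)\to[0,1]$ that
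vanishes near $0$ and equals $1$ on $[\ep,\infty)$. Since $f(a)$ lies in the
Pedersen ideal, $h(\tau)=\tau(f(a))$ is finite and continuous on $T(A)$.
Moreover, $d_\tau((a-\ep)_+)\leq h(\tau)\leq d_\tau(a)$. Thus
Proposition~\ref{prop:comp} applies to $[(a-\ep)_+]$ and $[y]$. As $\ep$ is
arbitrary, $a\precsim_0y$.
\end{proof}

\section{Central order zero maps and \texorpdfstring{$\cZ$}{Z}-stability}
\label{S.main}

We now prove Theorem~\ref{thmA}. One order zero map is used twice. Its
corner gives an element of $A$ below $b$, and its remainder is then compared
with that element.

\begin{thm}\label{thm:main}
Suppose that $A$ is simple and satisfies \emph{(C)} and \emph{(D)}, and that
$(A,\alpha)$ has the McDuff property with respect to invariant traces. If
$B=A\rtimes_\alpha G$ is simple, then $B$ is tracially $\cZ$-stable.
\end{thm}

\begin{proof}
By (D), the algebra $A$ is infinite-dimensional, and hence so is $B$. Fix
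$d\geq1$ and a nonzero $b\in B_+$. Since $B$ is simple and unital, there are
$r_1,\dots,r_k\in B$ with $\sum_ir_ibr_i^*=1$. Adding zero terms, we may
assume that $d$ divides $k$. Lift the embedding of $M_k$ in
Definition~\ref{df:mcduff} to an order zero map
\[
\varphi\colon M_k\to(A_\cU\cap A')^\alpha\subseteq B_\cU\cap B',
\]
and represent $\varphi$ by order zero maps $\varphi_n\colon M_k\to A$. Since
$\varphi$ is a unital embedding modulo $J_{T(A)^\alpha}$, we have
$\|\varphi(e_{11})\|=1$ and $1-\varphi(1)\in J_{T(A)^\alpha}$.

Set $v=\sum_ir_i\varphi(e_{1i})\in B_\cU$. By centrality and \eqref{eq:oz},
\[
vbv^*=\sum_{i,j}r_ibr_j^*\,\varphi(e_{1i})\varphi(e_{j1})=\varphi(e_{11})^2.
\]
Hence, for most $n$, the element $(\varphi_n(e_{11})^2-\frac12)_+$ of $A$ is
nonzero and Cuntz below $b$ in $B$. Fix one such element and call it $a$.
Since $A$ is simple, a multiple of $[a]$ dominates $[1]$ in $\Cu(A)$. So
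there is $c>0$ with $d_\tau(a)>c$ for all $\tau\in T(A)$.

Let $f(t)=\min\{2t,1\}$ and $\rho_n=f(\varphi_n)$. Then
$1-\rho_n(1)=(1-2\varphi_n(1))_+$. On $[0,1]$, the indicator function of
$[0,\frac12)$ is at most $2(1-t)$, and therefore
\[
d_\tau(1-\rho_n(1))\leq2\tau(1-\varphi_n(1))
\qquad\text{for all }\tau\in T(A).
\]
The right-hand side is continuous and affine in $\tau$. For most $n$, it is
less than $c$ on $T(A)^\alpha$. Proposition~\ref{prop:comp} then gives
\[
1-\rho_n(1)\precsim a\precsim b\quad\text{in }B.
\]
Finally, $(\rho_n)_n$ represents $f(\varphi)$, whose range lies in
$B_\cU\cap B'$. Given a finite subset of $B$ and a tolerance, the
restriction of $\rho_n$ to a unital copy of $M_d$ in $M_k$ is thus as
required for most $n$.
\end{proof}

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem~\ref{thmA}, the algebra $A\rtimes_\alpha G$
is simple, separable, unital, nuclear and $\cZ$-stable.
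\end{cor}

\begin{proof}
It is separable and unital, and it is nuclear because $G$ is amenable. It is
simple because outer actions of discrete groups on simple $C^*$-algebras
have simple reduced crossed products \cite[Theorem~3.1]{Kis}. Since $A$
satisfies (C) and (D), Theorems~\ref{thm:main} and~\ref{thm:HO} apply.
\end{proof}

\section{Automatic McDuffness with respect to invariant traces}\label{S.auto}

The proofs of Theorems~\ref{thmA} and~\ref{thmB} are complete, and we turn
to Theorem~\ref{thmC}. As in \cite{OAI}, we work with commuting orbit
algebras and use that they are independent under extreme traces. We then
construct invariant matrix algebras directly. We first find a small matrix
algebra whose translates agree wherever they overlap. Next we average it
over a F{\o}lner set, and finally we fill up the unit with independent
copies of the result.

Let $D$ be the full unital free product of copies of $M_2$ indexed by $G$,
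and let $\iota\colon M_2\to D$ be the copy at the identity. Let $D_r$ be the
maximal tensor product of $r$ copies of $D$, with $D_0=\mathbb C$. Left
translation of the indices gives an action $\gamma$ of $G$ on each $D_r$. An
extreme trace on a maximal tensor product is a product trace. Indeed, its
GNS representation generates a finite factor, in which the tensor factors
generate commuting subfactors, each with a unique trace.

For a trace $\tau$, write $\|x\|_{1,\tau}=\tau(|x|)$. Both
$\|x\|_{1,\tau}$ and $\|x\|_{2,\tau}^2$ are continuous and affine in $\tau$,
so upper bounds for them can be checked at extreme traces. We use the
inequalities of Connes and Powers--St{\o}rmer \cite[Section~1.2]{Con}. For
positive elements $a,b$ of a von Neumann algebra with a faithful normal
finite trace, they state that
\begin{equation}\label{eq:connes}
\begin{gathered}
\int_0^\infty\|\chi_{(t,\infty)}(a)-\chi_{(t,\infty)}(b)\|_2^2\,dt
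\leq\|a^{1/2}-b^{1/2}\|_2\,\|a^{1/2}+b^{1/2}\|_2,\\
\|a^{1/2}-b^{1/2}\|_2^2\leq\|a-b\|_1.
\end{gathered}
\end{equation}

\subsection{Matrix algebras with compatible translates}
We use a random corner of $M_2^{\otimes r}$. Random subspaces of tensor
products are a standard tool in quantum information theory; see \cite{HLW}.

\begin{lma}\label{lma:random}
Let $k\geq2$. For all large $r$, there are homomorphisms
$\theta^r\colon M_k\to D_r$ with $\tau(\theta^r(1))=k2^{-r}$ for all
$\tau\in T(D_r)$, such that the translates
$\theta^r_g=\gamma_g\circ\theta^r$ satisfy
\[
\lim_{r\to\infty}\ \sup_{g,h\in G}\ \sup_{\tau\in T(D_r)}
2^r\big\|\theta^r_g(x)\theta^r_h(1)-\theta^r_g(1)\theta^r_h(x)\big\|_{2,\tau}^2=0
\qquad\text{for all }x\in M_k.
\]
\end{lma}

\begin{proof}
Put $n=2^r$ and $\pi=\iota^{\otimes r}\colon M_n\to D_r$. Let $\cB$ be the
closure of the set of bilinear forms
\[
\beta(x,y)=n\,\tau\big(\gamma_g(\pi(x))\gamma_h(\pi(y))\big)
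\]
on $M_n$, where $g,h\in G$ and $\tau$ is an extreme trace. The set $\cB$ is
compact. For $\beta\in\cB$ and a rank one projection $p$, the functional
$\beta(p,\cdot)$ is a state.

Each of the displayed forms is a tensor product of $r$ bilinear forms on
$M_2$, which have $16r$ coefficients altogether. The function
$\beta^\nu\colon(x,y)\mapsto\beta(x,y)^\nu$ depends polynomially on these
coefficients, with degree at most $\nu$ in each. Hence
$\{\beta^\nu\colon\beta\in\cB\}$ spans a space of dimension
$M\leq(\nu+1)^{16r}$. As in Auerbach's lemma, choose
$\beta_1,\dots,\beta_M\in\cB$ so that the determinant of
$\beta_1^\nu,\dots,\beta_M^\nu$ in this space has maximal modulus. By
Cramer's rule, every $\beta^\nu$ is a combination of the $\beta_j^\nu$ with
coefficients of modulus at most one. So, for all projections $p,q\in M_n$,
\[
\sup_{\beta\in\cB}\beta(p,q)^\nu\leq\sum_{j=1}^M\beta_j(p,q)^\nu.
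\]

Now let $p$ and $q$ be orthogonal and of rank one, and let $u\in M_n$ be a
Haar random unitary. Conditionally on $upu^*$, the range of $uqu^*$ is
spanned by a uniformly distributed unit vector $\eta$ in a space of
dimension $n-1$. For each unit vector $\zeta\in\mathbb C^n$, the formula for
the moments on a complex sphere gives
\[
\mathbb E\,|\langle\zeta,\eta\rangle|^{2\nu}
\leq\binom{n+\nu-2}{\nu}^{-1}\leq\frac{\nu!}{(n-1)^\nu}.
\]
The state $\beta_j(upu^*,\cdot)$ is a convex combination of vector states,
so by convexity the same bound holds for
$\mathbb E\,\beta_j(upu^*,uqu^*)^\nu$. Take $\nu=127$, so that
$(\nu+1)^{16}=2^{112}$. Then
\begin{equation}\label{eq:moment}
\mathbb E\,\sup_{\beta\in\cB}\beta(upu^*,uqu^*)^{127}
\leq\frac{127!\cdot2^{112r}}{(2^r-1)^{127}}\longrightarrow0
\qquad(r\to\infty).
\end{equation}

Regard $M_k$ as a corner of $M_n$. Choose finitely many rank one projections
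$p$ spanning $M_k$, and write each $1_k-p$ as a sum of rank one projections
$q$. Summing \eqref{eq:moment} over these pairs, we find unitaries $u_r$
such that $\sup_\beta\beta(u_rpu_r^*,u_r(1_k-p)u_r^*)\to0$ for each chosen
$p$. Set $\theta^r(x)=\pi(u_rxu_r^*)$. Then
$2^r\|\theta^r_g(p)\theta^r_h(1-p)\|_{2,\tau}^2\to0$, uniformly in $g$, $h$
and $\tau$. The lemma follows by linearity from the identity
\[
\theta^r_g(p)\theta^r_h(1)-\theta^r_g(1)\theta^r_h(p)
=\theta^r_g(p)\theta^r_h(1-p)-\big(\theta^r_h(p)\theta^r_g(1-p)\big)^*.
\qedhere
\]
\end{proof}

\subsection{Averaging and exhaustion}
Fix $d\geq2$ and a finite set $K\subseteq G$ containing the identity $e$.
For a linear map $\psi\colon M_d\to D_r$ and a positive trace $\tau$, let
$\Delta_\tau(\psi)$ be the supremum of the numbers
\[
\|\psi(x)\psi(y)-\psi(xy)\|_{1,\tau}\quad\text{and}\quad
\|\gamma_s(\psi(x))-\psi(x)\|_{1,\tau}
\]
over all $s\in K$ and all contractions $x,y\in M_d$. The next proof uses
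Connes' method of cutting at a variable spectral level. An auxiliary matrix
algebra records the level, so that one map works for all traces.

\begin{prop}\label{prop:small}
For every $\ep>0$, there are $r$ and a completely positive contraction
$\psi\colon M_d\to D_r$ such that $\Delta_\tau(\psi)<\ep\,\tau(\psi(1))$ for
all $\tau\in T(D_r)$.
\end{prop}

\begin{proof}
Choose $\delta>0$ with $4\delta<\ep(1-\delta)$, a nonempty finite set
$F\subseteq G$ with $|sF\mathbin\triangle F|\leq\delta^4|F|$ for $s\in K$,
and an integer $m\geq|F|/\delta$. Let
$w=\mathrm{diag}(m/1,m/2,\dots,m/m)\in M_m$. Let
$f\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1-\frac1m]$
and equal to $1$ on $[1,\infty)$. Apply Lemma~\ref{lma:random} to
$M_k=M_d\otimes M_m$, and define
\[
\Phi_r(x)=\frac1{|F|}\sum_{g\in F}\theta^r_g(x\otimes w)
\quad\text{and}\quad\psi_r(x)=c_r\Phi_r(x)c_r
\qquad(x\in M_d),
\]
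where $c_r$ is the function $(f(t)/t)^{1/2}$ applied to $\Phi_r(1)$. Then
$\psi_r$ is completely positive, and $\psi_r(1)=f(\Phi_r(1))\leq1$. The map
$\gamma_s\circ\psi_r$ is given by the same formulas with $sF$ in place of
$F$.

Suppose that, for each large $r$, the required inequality for $\psi_r$ fails
at some trace $\tau_r$. Let $C_r$ be the $C^*$-algebra generated by the
$\theta^r_g(M_k)$ for $g\in KF$. The trace $\sigma_r=(2^r/k)\tau_r$ takes
the value $1$ at each $\theta^r_g(1)$, so its norm on $C_r$ is at most
$|KF|$. Hence $\sigma=\lim_\cU\sigma_r$ is a bounded trace on the subalgebra
of $\prod_rC_r$ generated by the sequences $(\theta^r_g(x))_r$, for
$g\in KF$ and $x\in M_k$. Let $N$ be the von Neumann algebra of its GNS
representation, let $\theta_g\colon M_k\to N$ be the induced homomorphisms,
and put $p_g=\theta_g(1)$. Then $\sigma(p_g)=1$ and $\bigvee_gp_g=1$.
Lemma~\ref{lma:random} gives
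\[
\theta_g(x)p_h=p_g\theta_h(x)\qquad(x\in M_k,\ g,h\in KF).
\]

In particular, $\theta_g(u)^*\theta_h(u)=p_gp_h$ for every unitary
$u\in M_k$. For vectors $\xi_g$ in the GNS space, the formula
\[
\lambda(x)\sum_gp_g\xi_g=\sum_g\theta_g(x)\xi_g
\]
therefore defines a unitary $\lambda(x)$ when $x$ is unitary. By linearity,
it defines a unital homomorphism $\lambda$ on $M_k$. Its range commutes with
$N'$, so it lies in $N$. We have $\lambda(x)p_g=\theta_g(x)$, and taking
adjoints shows that $\lambda(x)$ commutes with $p_g$. We can thus write
\[
N=M_d\otimes M_m\otimes N_0,\qquad p_g\in N_0,\qquad
\theta_g(x)=x\otimes p_g\quad(x\in M_k).
\]
For $s\in K$ and $x\in M_d$, the image of $(\gamma_s(\psi_r(x)))_r$ in $N$
is then $x\otimes Q_s$, where
\[
Q_s=f(w\otimes a_s)\quad\text{and}\quad a_s=\frac1{|F|}\sum_{g\in sF}p_g.
\]
Each $a_s$ is a positive contraction of trace $1$ whose support has trace at
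most $|F|$. Moreover, $\|a_s-a_e\|_1\leq\delta^4$.

Identify the $j$-th diagonal matrix unit of $M_m$ with the indicator
function of $[\frac{j-1}m,\frac jm)$, so that
$Q_s\in L^\infty[0,1]\mathbin{\bar\otimes}N_0$. Define a projection $P_s$ in
this algebra by $P_s(t)=\chi_{(t,\infty)}(a_s)$. Its trace is
$\sigma(a_s)=1$. For $t\in[\frac{j-1}m,\frac jm)$ we have
$Q_s(t)=f(ma_s/j)$. So both $|Q_s(t)-P_s(t)|$ and $Q_s(t)-Q_s(t)^2$ are
dominated by the spectral projection of $a_s$ for
$(\frac{j-1}m,\frac jm]$. Integrating in $t$ gives
\[
\|Q_s-P_s\|_1\leq|F|/m\leq\delta
\quad\text{and}\quad\|Q_s-Q_s^2\|_1\leq\delta.
\]
By \eqref{eq:connes}, $\|P_s-P_e\|_2^2\leq2\delta^2$. The support of
$P_s-P_e$ has trace at most $2$, so $\|P_s-P_e\|_1\leq2\delta$ by the
Cauchy--Schwarz inequality. Hence $\|Q_s-Q_e\|_1\leq4\delta$.

The unit ball of $M_d$ is compact and the traces $\sigma_r|_{C_r}$ are
uniformly bounded. These estimates therefore yield
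\[
\lim_{r\to\cU}\Delta_{\sigma_r}(\psi_r)\leq4\delta<\ep(1-\delta)
\leq\ep\lim_{r\to\cU}\sigma_r(\psi_r(1)).
\]
Since $\sigma_r$ is a multiple of $\tau_r$, this contradicts the choice of
the traces $\tau_r$.
\end{proof}

\begin{thm}\label{thm:auto}
If $A$ is $\cZ$-stable and $T(A)\neq\emptyset$, then for every $d\geq2$
there is a unital homomorphism $M_d\to(A^\cU\cap A')^\alpha$.
\end{thm}

\begin{proof}
Fix $K$ and $\ep$, and take $\psi\colon M_d\to D_r$ from
Proposition~\ref{prop:small}. Put $q=\psi(1)$ and
$t=\min_{\tau\in T(D_r)}\tau(q)>0$. Starting from a state $\Psi_0$ on $M_d$,
define unital completely positive maps $\Psi_l\colon M_d\to D_{rl}$ by
\[
\Psi_{l+1}(x)=\psi(x)\otimes1+(1-q)\otimes\Psi_l(x).
\]
The element $\Psi_{l+1}(x)\Psi_{l+1}(y)-\Psi_{l+1}(xy)$ equals
\begin{multline*}
\big(\psi(x)\psi(y)-\psi(xy)\big)\otimes1+\psi(x)(1-q)\otimes\Psi_l(y)
+(1-q)\psi(y)\otimes\Psi_l(x)\\
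+(q^2-q)\otimes\Psi_l(x)\Psi_l(y)
+(1-q)\otimes\big(\Psi_l(x)\Psi_l(y)-\Psi_l(xy)\big),
\end{multline*}
and $\gamma_s(\Psi_{l+1}(x))-\Psi_{l+1}(x)$ equals
\begin{multline*}
\big(\gamma_s(\psi(x))-\psi(x)\big)\otimes1
+(q-\gamma_s(q))\otimes\gamma_s(\Psi_l(x))\\
+(1-q)\otimes\big(\gamma_s(\Psi_l(x))-\Psi_l(x)\big).
\end{multline*}
Let $x,y$ be contractions and let $s\in K$. For a product trace
$\tau\otimes\tau'$, every term but the last in each sum has $1$-norm at most
$\Delta_\tau(\psi)$. Hence
\[
\Delta_{\tau\otimes\tau'}(\Psi_{l+1})
\leq4\ep\,\tau(q)+(1-\tau(q))\,\Delta_{\tau'}(\Psi_l).
\]
Extreme traces are products, so induction gives
$\sup_\tau\Delta_\tau(\Psi_l)\leq4\ep+2(1-t)^l$. Fix $l$ for which this is
at most $5\ep$.

Since $A$ is $\cZ$-stable, the commutant in $A^\cU$ of any separable subset
contains a unital copy of $M_2$ \cite[Proposition~2.3]{CETWW}. Choose $rl$
copies in turn, each commuting with $A$ and with all $G$-translates of the
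earlier ones. Then translates of different copies commute, and we obtain a
unital equivariant homomorphism $D_{rl}\to A^\cU\cap A'$. Compose it with
$\Psi_l$. Every trace on $A^\cU$ pulls back to $D_{rl}$, and
$\|x\|_2^2\leq\|x\|\,\|x\|_1$. So the composition is a unital completely
positive map which, on contractions, is multiplicative and $K$-invariant up
to $(10\ep)^{1/2}$ in the uniform $2$-norm. As $K$ and $\ep$ are arbitrary,
a diagonal argument (Kirchberg's $\ep$-test, \cite[Lemma~3.1]{KR}) gives the
required homomorphism.
\end{proof}

We end by recovering the consequence of \cite{OAI} for crossed products by
outer actions.

\begin{cor}
Theorem~\ref{thmA} remains true without the McDuff hypothesis.
\end{cor}

\begin{proof}
The algebra $A$ has a trace by \cite{Haa}, and it has an invariant trace
because $G$ is amenable. The canonical map
$(A_\cU\cap A')^\alpha\to(A^\cU\cap A')^\alpha$ is surjective
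\cite[Lemma~7.5]{GHV}, and its kernel is contained in $J_{T(A)^\alpha}$. So
Theorem~\ref{thm:auto} provides the embeddings required in
Definition~\ref{df:mcduff}.
\end{proof}

\end{document}
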